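\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Equally spaced and infinite spectra of quantized orbits in a retarded harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A damped harmonic oscillator with a Gaussian state-dependent delay is known from simulations to have two coexisting energy levels. We prove that the same equation can have arbitrarily many. We first reduce the delay equation exactly to a planar system, with explicit estimates that are uniform in the amplitude. At weak coupling and suitable values of the maximum delay $\tau_0$, we obtain at least $\tau_0/2\pi-O(1)$ exponentially stable limit cycles and a quantization rule, whose lower part is the equally spaced spectrum $E_n\simeq(\pi/\tau_0)(n+7/12)$. For log-periodic delays we prove that infinitely many stable cycles coexist on open sets of parameters, with no tuning of the damping. Finally, if the delay may also depend on the velocity, every increasing unbounded sequence of positive energies, including $\hbar\omega(n+1/2)$, is exactly the spectrum of such an oscillator.
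\end{abstract}

\maketitle

\section{Introduction}

Time delays enter a model whenever a signal needs a finite time to act, whether in physiological control \cite{mac77}, in machining \cite{ins07} or in the interaction of charges through their fields \cite{raj04}. In many of these situations the lag depends on the state of the system \cite{har06}. Such equations have an infinite-dimensional phase space, and their periodic orbits are hard to establish. Persistence theorems are available near ordinary differential equations \cite{yan20}, and computer-assisted proofs of individual orbits far from that regime have appeared only recently \cite{ber26}.

One reason to study these orbits is that retardation can select a discrete set of motions from the continuum of a conservative system. Chicone pointed out the resemblance of this effect to quantization \cite{chi01}, and it is observed in droplets that walk on a vibrating bath \cite{for10,per14}. Motivated by the self-force on extended charges \cite{lop20}, L\'opez introduced a harmonic oscillator with a retarded potential and a Gaussian position-dependent delay \cite{lop23}. He explained its first limit cycle through a Li\'enard approximation and found numerically a second, well-resolved energy level. He also suggested that the number of levels is finite because the equation is not of advanced type.

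The closest subsequent work is that of L\'opez and Valani \cite{lv1,lv2,lv3}. For the delay $\tau_0\cos^2(\lambda\dot x)$ and for related pilot-wave models they reported an infinite nest of stable cycles, a property called megastability \cite{spr17}. Their evidence consists of simulations and of first-order averaging of a truncated equation without delay. In that analysis the nest is infinite only when the mean damping is tuned to zero, and the energies grow as $n^2$. They proposed that other spectra might be engineered. Equally spaced spectra had been obtained by Zarmi for ordinary differential equations with a specially chosen dissipative force \cite{zar17}. Rigorous infinite families of stable cycles are known for a constant delay and a nonlinear force, as in the undamped delayed Duffing oscillator \cite{fie20} and in scalar equations with step-like feedback \cite{vas11}. We know of no such theorem for the retarded harmonic oscillator, in which the delay is the only nonlinearity.

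In this paper we establish three results for the full delay equation. First, the Gaussian model of Ref.~\cite{lop23} has an unbounded number of levels as its parameters vary, and contains an equally spaced ladder. Second, infinitely many levels can coexist with positive damping and without tuning. Third, any discrete spectrum can be realized exactly. Section II presents the model. Section III replaces the Li\'enard approximation by an exact reduction. Sections IV, V and VI prove the three results in turn, and Sec.~VII discusses their scope.

\section{Model}

A particle of unit mass, subject to linear drag, a harmonic potential and a retarded harmonic potential, obeys
\begin{equation}
\ddot x(t)+\mu\dot x(t)+kx(t)+\alpha\,x(t-\tau)=0,\qquad \mu\ge0 .
\label{eq:model}
\end{equation}
The delay $\tau=\tau(x(t),\dot x(t))$ is a $C^2$ function with values in $[0,h]$, and it is even under $(x,\dot x)\to(-x,-\dot x)$. The model of Ref.~\cite{lop23} has $k=1$ and
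\begin{equation}
\tau(x)=\tau_0e^{-x^2}.
\label{eq:gauss}
\end{equation}
Other widths of the Gaussian are obtained by rescaling $x$.

We take histories in $C^1[-h,0]$. On this space the force in Eq.~\eqref{eq:model} is locally Lipschitz and grows at most linearly. Hence each history has a unique solution for all $t\ge0$, which depends on it in a locally Lipschitz way on bounded time intervals (see Ref.~\cite{chu13} for this feature of second-order equations). By a \emph{level} we mean a periodic orbit that is exponentially orbitally stable in $C^1[-h,0]$. Unless stated otherwise, its energy is the time average of $(x^2+\dot x^2)/2$, as in Ref.~\cite{lop23}.

We shall also need a standard fact about constant delays \cite{coo82}. For $k=1$ and $0<\mu<\alpha$, define $\omega>1$ and $\tau_c$ by
\begin{equation}
(\omega^2-1)^2+\mu^2\omega^2=\alpha^2,\qquad
\tau_c=\frac1\omega\arcsin\frac{\mu\omega}{\alpha}.
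\label{eq:hopf}
\end{equation}
Then $\alpha\cos\omega\tau_c=\omega^2-1$, and $\cos\omega t$ solves Eq.~\eqref{eq:model} with $\tau\equiv\tau_c$. Using $\omega t$ as the time variable replaces $(\mu,k,\alpha,\tau)$ by $(\mu/\omega,k/\omega^2,\alpha/\omega^2,\omega\tau)$.

\section{Related planar system}

Write $x=R\cos\theta$, $\dot x=-R\sin\theta$ and $R=e^r$, and regard $\tau$ as a function of $(r,\theta)$. Define
\begin{gather}
f(r,\theta)=-\mu\sin\theta+(k-1)\cos\theta+\alpha\cos\big(\theta-\tau(r,\theta)\big),\\
F(r)=\max_\theta|f(r,\theta)|,\qquad M(r)=\int_0^\pi f(r,\theta)\sin\theta\,d\theta .
\end{gather}
The function $M$ is the Krylov--Bogoliubov average \cite{kry47}, taken without expanding in the delay. To treat infinitely many orbits at once, we must justify it for all amplitudes at a single value of the parameters. We do so with special solutions in the sense of Ryabov and Driver \cite{dri68,chi03}, using $\theta$ as the independent variable. With this choice the estimates involve $\partial_r\tau$, which equals $x\tau'(x)$ for a position-dependent delay, and they do not deteriorate as the amplitude grows.

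\begin{theorem}[Reduction]\label{th:red}
Suppose that, for some $\epsilon>0$ and all $(r,\theta)$,
\begin{equation}
|f|,\ |\alpha\,\partial_r\tau|,\ |\partial_r^2f|\le\epsilon,\qquad
\epsilon_1:=\epsilon(1+h)\le\tfrac1{100},\qquad
\kappa:=|\alpha|h^2\le\tfrac1{30}.
\label{eq:hyp}
\end{equation}
Put $\delta=3\kappa+11\epsilon_1\le0.21$. There is a function $d:\mathbb R\to\mathbb R$ with the following properties.

(a) $|d(r)-M(r)|\le\delta F(r)$ for all $r$, and $\Lip(d-M)\le\delta\epsilon$.

(b) The nonzero periodic orbits of Eq.~\eqref{eq:model} correspond one to one to the zeros $r_*$ of $d$. The orbit has amplitude $e^{r_*}$, and $|r-r_*|\le3\epsilon$ along it. It is a level if $\limsup_{r\to r_*}d(r)/(r-r_*)<0$, and it is unstable if the corresponding $\liminf$ is positive.

(c) Every solution tends to rest, tends to a periodic orbit, or has $R\to\infty$. The last case does not occur if $d$ has arbitrarily large zeros. If $d<0$ everywhere, all solutions tend to rest.
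\end{theorem}

\emph{Proof. Step 1: solutions decay or become nearly harmonic.} Let $p=-(\ddot x+x)$. For any $C^2$ function, variation of constants gives
\[
x(t-\tau)=R\cos(\theta-\tau)-\int_0^\tau\sin(\tau-s)\,p(t-s)\,ds .
\]
For $t\ge h$, Eq.~\eqref{eq:model} is therefore equivalent to
\begin{equation}
p(t)=Rf(r,\theta)-\alpha\int_0^\tau\sin(\tau-s)\,p(t-s)\,ds .
\label{eq:p}
\end{equation}
With $\bar p(t)=\max_{[t-h,t]}|p|$ we obtain $|p|\le\epsilon R+\kappa\bar p/2$. We also have $|\dot R|\le|p|$.

If $\bar p\ge2\epsilon R$ for all $t\ge h$, then $|p|\le0.6\,\bar p$. Thus $\bar p(t+h)\le0.6\,\bar p(t)$, and both $\bar p$ and $R$ decay exponentially.

Otherwise $\bar p(t_0)<2\epsilon R(t_0)$ for some $t_0$. For as long as $\bar p\le3\epsilon R$ afterwards, we have $|p|\le1.05\epsilon R$. Then $R$ changes by a factor of at most $1.02$ in a time $h$, which gives $\bar p\le2.04\epsilon R$. The bound $3\epsilon R$ is thus never reached, and $a=p/R$ satisfies $|a|\le1.05\epsilon$ for all $t\ge t_0$.

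Since $\dot r=a\sin\theta$ and $\dot\theta=1+a\cos\theta$, the angle increases. We set
\[
b=\Phi_\theta(a):=\frac{a}{1+a\cos\theta},
\]
so that $|b|\le3\epsilon/2$ and
\begin{equation}
\frac{dr}{d\theta}=b\sin\theta,\qquad\frac{dt}{d\theta}=1-b\cos\theta,\qquad a\,dt=b\,d\theta .
\label{eq:polar}
\end{equation}

\emph{Step 2: a contraction.} Fix $(r_0,\theta_0)$. For a Borel function $b$ on $(-\infty,\theta_0]$ with $|b|\le3\epsilon/2$, put
\[
r(\theta)=r_0-\int_\theta^{\theta_0}b(\phi)\sin\phi\,d\phi,\qquad
s(\theta,\phi)=\int_\phi^\theta\big(1-b(\phi')\cos\phi'\big)\,d\phi' .
\]
Writing $\sin_+z=\sin\max(z,0)$, Eq.~\eqref{eq:p} becomes $b=\mathcal Gb$, where
\begin{align*}
(\mathcal Gb)(\theta)&=\Phi_\theta\big(f(r(\theta),\theta)-N(\theta)\big),\\
N(\theta)&=\alpha\int_{-\infty}^\theta\sin_+\!\big(\tau(r(\theta),\theta)-s(\theta,\phi)\big)\,e^{r(\phi)-r(\theta)}\,b(\phi)\,d\phi .
\end{align*}
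Because $s\ge0.98(\theta-\phi)$, the integrand vanishes unless $\theta-\phi\le H:=h/0.98$. On that interval the exponential is at most $1.02$, and $\int|\sin_+|\,d\phi\le h^2/1.96$. Hence $|N|\le0.8\kappa\epsilon$, and the argument of $\Phi_\theta$ has modulus at most $1.03\epsilon$. It follows that $|\mathcal Gb|\le3\epsilon/2$, and that $|\Phi_\theta'-1|\le2.1\epsilon$ in the relevant range.

Let $\Delta$ denote the difference between two choices of $(b,r_0)$, and let $\Delta^*(\theta)=\sup_{[\theta-H,\theta]}|\Delta b|$. Varying in turn $b$, the exponential, $s$ and $\tau$, we find
\[
|\Delta N|\le0.53\kappa\Delta^*+0.8\kappa\epsilon h\Delta^*+0.8\kappa\epsilon\Delta^*+1.6\epsilon^2h|\Delta r(\theta)| .
\]
Since $|\Delta f|\le\epsilon|\Delta r|$, this gives
\begin{equation}
|\Delta(\mathcal Gb)-\Delta f|\le0.6\kappa\Delta^*+3\epsilon\epsilon_1|\Delta r| .
\label{eq:lip}
\end{equation}
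We use the norm $\|b\|=\sup_\theta e^{\gamma(\theta-\theta_0)}|b(\theta)|$ with $\gamma=1/(4+4h)$. Then $\|\Delta^*\|\le1.3\|\Delta b\|$ and $\|\Delta r\|\le|\Delta r_0|+\|\Delta b\|/\gamma$. Therefore
\begin{equation}
\|\Delta(\mathcal Gb)\|\le0.07\|\Delta b\|+1.03\epsilon|\Delta r_0| .
\label{eq:contr}
\end{equation}
So $\mathcal G$ has a unique fixed point, which is continuous. We call $\beta(r_0,\theta_0)$ its value at $\theta_0$.

By Eq.~\eqref{eq:contr}, two fixed points satisfy $\|\Delta b\|\le1.11\epsilon|\Delta r_0|$. Comparison with $b=0$, for which $\mathcal G0=\Phi_\theta(f(r_0,\theta))$, gives $\|b\|\le1.11F(r_0)$. Evaluating Eq.~\eqref{eq:lip} at $\theta_0$ for these two comparisons, and using $|\Phi_\theta(f)-f|\le1.02\epsilon F$, we get
\begin{equation}
\Lip_r(\beta-f)\le\delta_0\epsilon,\qquad|\beta-f|\le\delta_0F,\qquad
\delta_0=\kappa+3\epsilon_1<0.07 .
\label{eq:beta}
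\end{equation}

\emph{Step 3: the planar system.} Through Eq.~\eqref{eq:polar}, the fixed point defines a solution of Eq.~\eqref{eq:model} for all past times. This solution has $\bar p<2\epsilon R$, so by Step 1 it keeps $|b|\le3\epsilon/2$ in the future. We call a solution \emph{special} if it satisfies this bound for all $t\in\mathbb R$. By uniqueness of the fixed point, exactly one special solution passes through each $(r_0,\theta_0)$, and it obeys
\begin{equation}
\frac{dr}{d\theta}=\beta(r,\theta)\sin\theta .
\label{eq:planar}
\end{equation}
The right-hand side is $\pi$-periodic, because $f$, and hence $\beta$, changes sign under $\theta\to\theta+\pi$. Let $P$ be the map from $r(0)$ to $r(\pi)$, and put $d(r)=P(r)-r$. The map $P$ is an increasing homeomorphism with $\Lip P^{\pm1}\le e^{2.14\epsilon}$.

On $[0,\pi]$ put $u=1-\cos\theta$. Gronwall's inequality and Eq.~\eqref{eq:beta} give
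\[
|r-r_0|\le1.09\,uF(r_0),\qquad|\Delta r-\Delta r_0|\le1.09\,\epsilon u|\Delta r_0| ,
\]
where we used $\Lip F\le\epsilon$. We insert these bounds in
\[
d(r_0)-M(r_0)=\int_0^2\big[(\beta-f)(r,\theta)+f(r,\theta)-f(r_0,\theta)\big]\,du .
\]
This yields $|d-M|\le(2.05\delta_0+2.18\epsilon)F$. Taking differences and using $|\partial_r^2f|\le\epsilon$ yields $\Lip(d-M)\le(2.05\delta_0+4.36\epsilon)\epsilon$. This proves (a).

A nonzero periodic solution does not decay, so it is special by Step 1 and periodicity. All periodic points of the increasing map $P$ are fixed. Conversely, a fixed point of $P$ gives a periodic solution. This proves the correspondence in (b). The instability criterion follows by considering nearby special solutions.

\emph{Step 4: attraction.} Take a solution in the second case of Step 1. Shift $\theta$ by a multiple of $2\pi$ so that $|b|\le3\epsilon/2$ for $\theta\ge-H$, and redefine $b$ as zero for $\theta<-H$. For any $\theta_0>0$, with $r_0=r(\theta_0)$, the difference $b-\mathcal Gb$ vanishes on $[0,\theta_0]$. Let $\varrho\le3\epsilon$ be its supremum on $\theta\le0$, which does not depend on $\theta_0$. The contraction property gives
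\begin{equation}
|b(\theta_0)-\beta(r(\theta_0),\theta_0)|\le\varrho\,e^{-\gamma\theta_0}/0.93 .
\label{eq:attr}
\end{equation}
Thus $r_j=r(j\pi)$ satisfies $r_{j+1}=P(r_j)+O(\varrho e^{-\gamma\pi j})$. Since $\gamma\pi>78\epsilon$, the sequence $P^{-j}(r_j)$ is Cauchy. Its limit $\hat r$ obeys
\begin{equation}
\hat r=r(0)+O(\varrho),\qquad
r_j-P^j(\hat r)=O\big(\varrho\,e^{-(\gamma\pi-5\epsilon)j}\big).
\label{eq:shadow}
\end{equation}
The sequence $P^j(\hat r)$ is monotone and cannot cross a zero of $d$. It tends to such a zero or to $\pm\infty$. By Eqs.~\eqref{eq:polar} and \eqref{eq:attr}, the history segments behave accordingly, which proves (c).

Finally, let a history lie within a small distance $\zeta$ of a periodic orbit, whose function $b$ we call $b_*$. After a fixed time we have $\bar p<2\epsilon R$. By Lipschitz dependence on the history, $r$ and $b$ differ from their periodic values by $O(\zeta)$ on $[-H,0]$. We now extend $b$ by $b_*$ instead of zero, so that Eq.~\eqref{eq:lip} gives $\varrho=O(\zeta)$. Under the $\limsup$ condition, $|P(r)-r_*|\le(1-c)|r-r_*|$ near $r_*$ for some $c>0$. Equations \eqref{eq:attr} and \eqref{eq:shadow} then bound the distance to the orbit by $O(\zeta e^{-c't})$ with $c'>0$. \hfill$\square$

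\medskip
We record two tools for later use. If $\tau$ depends only on $x$, or only on $r$, the symmetry $\theta\to\pi-\theta$ gives
\begin{equation}
M=\int_0^\pi(\alpha\sin\tau-\mu)\sin^2\theta\,d\theta .
\label{eq:M}
\end{equation}
In particular, let $k=1$ and fix a delay $\tau(x)$ with $x\tau'$ and $x^2\tau''$ bounded. Theorem \ref{th:red} applies when $\mu+|\alpha|$ is small, and
\begin{equation}
d=\alpha J-\frac\pi2\mu+O\big((\mu+|\alpha|)^2\big),\qquad
J(r)=\int_0^\pi\sin\tau(e^r\cos\theta)\,\sin^2\theta\,d\theta .
\label{eq:weak}
\end{equation}
The error bound holds uniformly in $r$, both for the values and for the Lipschitz constant.

The second tool is a \emph{crossing rule}. Suppose that $|\xi|\le c_0$ and $\Lip\xi\le c_1$, with $c_0^2+c_1^2<1$. Then $\cos s+\xi(s)$ has exactly one zero between consecutive extrema of the cosine, and crosses it transversally in the same direction as the cosine. Indeed, it changes sign, and its zeros lie in the interval where $|\cos s|\le c_0$, on which $|\sin s|>c_1$.

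\section{Energy levels: an equally spaced ladder}

We now return to the Gaussian delay. The small-delay approximation replaces $\sin\tau$ by $\tau$. This makes $J$ monotone and allows only one level. The oscillations of $\sin\tau$ produce the remaining ones.

\begin{theorem}[Gaussian ladder]\label{th:gauss}
There are absolute constants $C$ and $n_0$ with the following property. For every sufficiently large $\tau_0$ there is $\alpha_0>0$ such that, if $k=1$, $0<|\alpha|<\alpha_0$ and $0\le\mu<\alpha_0|\alpha|$, Eq.~\eqref{eq:model} with the delay \eqref{eq:gauss} satisfies these statements.

(a) It has at least $\frac1{8\pi}(\tau_0/\ln^2\tau_0)^{1/3}-C$ levels.

(b) If $|\sin(\tau_0-\pi/4)|\le1/(2\tau_0)$, it has at least $\tau_0/2\pi-C$ levels.

(c) If $\tau_0=2\pi m+\pi/4$ with $m\in\mathbb N$, and $\alpha>0$, it has a level for each integer $n_0\le n\le m-n_0$, whose energy obeys
\begin{equation}
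\tau_0\big(1-e^{-2E_n}\big)=2\pi\Big(n+\frac12\Big)
+\arcsin\Big[\frac{1-3E_n}{2}\,e^{-3E_n}\Big]
+O\Big(\frac1n+\frac1{m-n}\Big).
\label{eq:rule}
\end{equation}
Between two consecutive levels of this family there is exactly one periodic orbit, and it is unstable. For $n\le m/2$,
\begin{equation}
E_n=\frac{\pi}{\tau_0}\Big[n+\frac7{12}+O\Big(\frac1n+\frac{n^2}{m}\Big)\Big].
\label{eq:ladder}
\end{equation}
The implied constants are absolute.
\end{theorem}

The proof rests on an expansion of $J$ that is uniform in $\tau_0$. Let
\[
L=e^{2r},\qquad T=\tau_0e^{-L},\qquad D=\min(T,\tau_0-T),\qquad\psi=\tau_0-\pi/4 .
\]
Thus $T$ is the delay at the turning points. Since $L\ge(\tau_0-T)/\tau_0$, we have
\begin{equation}
(1+1/L)/T\le3/D .
\label{eq:D}
\end{equation}

\begin{lemma}\label{lem}
For $D\ge1$,
\begin{equation}
\frac2{\sqrt\pi}(TL)^{3/2}J=\cos\Big(T+\frac\pi4\Big)+Q+q\cos\psi+\xi(T),
\label{eq:J}
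\end{equation}
where $Q=2\tau_0Le^{-3L/2}\sin\psi$, $q=\frac12(1-\frac32L)e^{-3L/2}$, and $|\xi|+|\xi'|=O(1/D)$ with an absolute constant.
\end{lemma}

\emph{Proof.} The substitution $z=\tau(e^r\cos\theta)$ gives
\[
LJ=\operatorname{Im}\int_T^{\tau_0}\frac{\sqrt{\ln(z/T)}}{z\sqrt{\ln(\tau_0/z)}}\,e^{iz}\,dz .
\]
With principal branches the integrand is analytic in the upper half-plane. As is usual for Fourier integrals with singular endpoints \cite{olv74}, we move the contour to the rays $T+iy$ and $\tau_0+iy$, $y>0$. With $\ell=\ln(1+iu)$ this gives
\begin{align}
T^{3/2}L^{3/2}J={}&\operatorname{Re}\Big[e^{i(T+\pi/4)}\int_0^\infty y^{1/2}e^{-y}K_1\,dy\Big]\nonumber\\
&-\tau_0Le^{-3L/2}\operatorname{Re}\Big[ie^{i\psi}\int_0^\infty y^{-1/2}e^{-y}K_2\,dy\Big],
\label{eq:rays}
\end{align}
where
\[
K_1=\frac{(\ell/iu)^{1/2}}{(1+iu)(1-\ell/L)^{1/2}}\bigg|_{u=y/T},\qquad
K_2=\frac{(1+\ell/L)^{1/2}}{(1+iu)(\ell/iu)^{1/2}}\bigg|_{u=y/\tau_0}.
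\]
In each integral put $v=u(1+1/L)$. We shall use $|\ell|\le u$, $\operatorname{Re}\ell\ge0$ and $\operatorname{Im}\ell\ge u/(1+u)$. These imply $|L/(L-\ell)|\le2+u$, and hence $|K_1|\le2$. They also imply $|K_2|^2\le2(1+v)$.

Taylor's theorem for $v\le1/2$, together with the bound on $K_1$ for $v>1/2$, shows that $K_1=1+O(v)=1+O(y/D)$. Moreover,
\[
-T\partial_T\ln K_1=-\frac{iu}{1+iu}+\frac12\Big(\frac{iu}{(1+iu)\ell}-1\Big)+\frac1{2L}-\frac1{2(1+iu)(L-\ell)}=O(1+1/L).
\]
So $\partial_TK_1=O(1/D)$ by Eq.~\eqref{eq:D}. The first term of Eq.~\eqref{eq:rays} is therefore $\frac{\sqrt\pi}2\cos(T+\pi/4)$, up to an error that is $O(1/D)$ together with its derivative.

Treating $v\le1/2$ and $v>1/2$ in the same way, and using $L\partial_LK_2=-\ell K_2/[2(L+\ell)]$, we find
\[
K_2=1+iu\Big(\frac1{2L}-\frac34\Big)+\mathcal R,\qquad|\mathcal R|+|L\partial_L\mathcal R|=O(v^2).
\]
The two explicit terms contribute $\frac{\sqrt\pi}2(Q+q\cos\psi)$ to Eq.~\eqref{eq:rays}. The remainder contributes at most a constant times $e^{-3L/2}(1+L)(1+1/L)/\tau_0$, which is $O(1/D)$. Applying $\partial_T=-T^{-1}\partial_L$ multiplies this bound by $O((1+1/L)/T)=O(1)$. \hfill$\square$

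\medskip
\emph{Proof of Theorem \ref{th:gauss}.} For fixed $\tau_0$, the range $D\ge1$ is a compact interval of $r$. By Eq.~\eqref{eq:weak}, replacing $J$ by $d/\alpha$ changes the left side of Eq.~\eqref{eq:J}, and its Lipschitz constant in $T$, by an amount that tends to zero with $\alpha_0$. We choose $\alpha_0$ so that this amount is below $1/\tau_0$, and absorb it in $\xi$.

We have $|q|\le1/2$ and $\partial_Tq=O(1/D)$. Wherever $|Q|\le1/4$, Eq.~\eqref{eq:D} also gives $\partial_TQ=O(1/D)$. Hence there is an absolute constant $D_0$ such that the crossing rule applies, with $c_0=4/5$ and $c_1=1/2$, on any interval where $D\ge D_0$ and $|Q|\le1/4$. There $d$ has one transversal zero in each half-period of $\cos(T+\pi/4)$, with alternating directions. By Theorem \ref{th:red}, these zeros are alternately levels and unstable orbits.

For (a), take $D_0\le T\le\frac14(\tau_0/\ln^2\tau_0)^{1/3}$. Then $L\le\ln\tau_0$, and so $|Q|\le2LT^{3/2}\tau_0^{-1/2}\le1/4$.

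For (b), note that $2Le^{-3L/2}\le4/(3e)<1/2$. Thus $|Q|\le1/4$ on the whole interval $D_0\le T\le\tau_0-D_0$.

For (c), we have $Q=0$ and $\cos\psi=1$. The variable $w=\tau_0-T$ increases with $r$, and the right side of Eq.~\eqref{eq:J} equals $\sin w+q+\xi$. Its downward zeros are
\[
w_n=(2n+1)\pi+\arcsin q+O(1/D),
\]
and $D$ is comparable to $\min(n,m-n)$ at $w_n$. This is Eq.~\eqref{eq:rule} with $L/2$ in place of $E_n$. By Theorem \ref{th:red}(b), the ratio of these two quantities tends to one with $\alpha_0$. A further decrease of $\alpha_0$ absorbs the difference.

Finally, $n\le m/2$ implies $E_n=O(n/m)$. Expanding Eq.~\eqref{eq:rule} and using $\arcsin\frac12=\pi/6$ gives Eq.~\eqref{eq:ladder}. \hfill$\square$

\medskip
For $1\ll n\ll\sqrt m$, the error in Eq.~\eqref{eq:ladder} is small compared with the spacing $\pi/\tau_0$. The original model therefore contains arbitrarily long harmonic ladders, although no periodic function appears in its force or in its delay. The left side of Eq.~\eqref{eq:rule} is the drop in the delay between the centre of the well and the turning point. Each new level adds approximately one period of the oscillator to this drop.

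\section{Robust megastability}

The ladder above ends because a Gaussian delay stops varying far from the origin. We next consider bounded, even delays that keep varying on every scale. They are built from
\[
\chi(x)=\tfrac12\ln(1+x^2).
\]

\begin{theorem}[Infinitely many levels]\label{th:mega}
Let $k=1$.

(a) For every $\rho\in(0,1)$ there are $\lambda\in(0,1)$, $\nu>0$ and $\alpha_0>0$ such that Eq.~\eqref{eq:model} with
\[
\tau(x)=\pi-\arcsin\big[\lambda\cos\nu\chi(x)\big]
\]
has infinitely many levels whenever $0<|\alpha|<\alpha_0$ and $0\le\mu\le\rho|\alpha|$.

(b) For $\alpha=1/2$ and every $\mu\in[0.099,0.101]$, Eq.~\eqref{eq:model} with
\[
\tau(x)=0.202+0.015\cos\chi(x)
\]
has infinitely many levels. The same holds for all $\alpha$ sufficiently close to $1/2$.

In both cases every solution tends to rest or to a periodic orbit. The energies of the high levels lie between two positive multiples of $e^{4\pi n/\nu}$, with $\nu=1$ in case (b).
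\end{theorem}

\emph{Proof.} At $x=e^r\cos\theta$ we have $\partial_r\chi=x^2/(1+x^2)$. For $\theta\ne\pi/2$, as $r\to\infty$, this derivative tends to one and $\chi-r\to\ln|\cos\theta|$. Dominated convergence gives
\begin{equation}
\int_0^\pi\cos(\nu\chi)\sin^2\theta\,d\theta=\operatorname{Re}\big(B_\nu e^{i\nu r}\big)+o(1),
\label{eq:mellin}
\end{equation}
and the same holds after differentiation in $r$. Here
\[
B_\nu=\int_0^\pi|\cos\theta|^{i\nu}\sin^2\theta\,d\theta
=\frac{\Gamma(\frac32)\,\Gamma(\frac{1+i\nu}2)}{\Gamma(2+\frac{i\nu}2)},\qquad
|B_\nu|^2=\frac{2\pi\tanh(\pi\nu/2)}{\nu(4+\nu^2)} .
\]
In particular, $|B_\nu|\to\pi/2$ as $\nu\to0$, and $|B_1|>1.07$.

For (a), choose $\lambda$ and $\nu$ with $\lambda|B_\nu|>\pi\rho/2$. Since $\sin\tau=\lambda\cos\nu\chi$, Eqs.~\eqref{eq:weak} and \eqref{eq:mellin} give
\[
\frac d\alpha=\lambda|B_\nu|\cos(\nu r+\arg B_\nu)-\frac{\pi\mu}{2\alpha}+O(|\alpha|)+o(1),
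\]
with the same bounds for the Lipschitz constants of the errors. If $\alpha_0$ is small, the crossing rule applies for all large $r$. It yields one level in each period $2\pi/\nu$ of $r$.

For (b), Eq.~\eqref{eq:hopf} gives
\[
1.218<\omega<1.219,\qquad0.199<\tau_c<0.205,\qquad c:=\cos\omega\tau_c>0.96 .
\]
We use $\omega t$ as time, and put $\alpha'=\alpha/\omega^2$ and $\eta=0.015\,\omega<0.0183$. The rescaled delay is $\omega\tau_c+\sigma$, where $\sigma=\eta(\sigma_0+\cos\chi)$ and $|\sigma_0|<1/4$. Then
\begin{equation}
f=\alpha'\big[\cos(\theta-\omega\tau_c-\sigma)-\cos(\theta-\omega\tau_c)\big].
\label{eq:fsigma}
\end{equation}
With $z=\partial_r\chi\in[0,1]$ we have $|\partial_r\cos\chi|\le1$ and $|\partial_r^2\cos\chi|\le z^2+2z(1-z)\le1$. Thus Eq.~\eqref{eq:hyp} holds with
\[
\epsilon=\tfrac54\alpha'\eta<0.0077,\qquad h<0.265,\qquad\epsilon_1<0.0098,\qquad\kappa<0.024 .
\]
By Eq.~\eqref{eq:M},
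\[
M=\alpha'\int_0^\pi\big[\sin(\omega\tau_c+\sigma)-\sin\omega\tau_c\big]\sin^2\theta\,d\theta .
\]
The bracket differs from $c\sigma$ by at most $\frac54\eta^2$, and the same bound holds for the $r$-derivative of the difference. Theorem \ref{th:red}(a) and Eq.~\eqref{eq:mellin} now give
\[
\frac d{\alpha'\eta c}=|B_1|\cos(r+\arg B_1)+\frac\pi2\sigma_0+\xi(r).
\]
For large $r$, both $|\xi|$ and $\Lip\xi$ are at most $(\frac54\delta+2\eta)/c+o(1)<0.32$. After division by $|B_1|$, the crossing rule applies with $c_0=0.67$ and $c_1=0.3$. All the numerical inequalities are strict, so they survive small changes of $\alpha$.

In both cases $d$ has arbitrarily large zeros, and the last assertions follow from Theorem \ref{th:red}(b) and (c). \hfill$\square$

\medskip
Part (b) includes $\mu=0.1$ and $\alpha=1/2$, the values used in Ref.~\cite{lop23}. The restriction $\rho<1$ in part (a) is sharp at weak coupling. To see this, fix any delay to which Eq.~\eqref{eq:weak} applies, and suppose that $\mu\ge\rho|\alpha|$ with $\rho>1$. Since $|J|\le\pi/2$, we have
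\[
d\le-\frac\pi2\Big(1-\frac1\rho\Big)\mu+O(\mu^2).
\]
For small $\mu>0$, all solutions then tend to rest. Megastability thus reaches every damping ratio below the threshold at which self-oscillation itself ceases.

\section{Prescribed spectra}

We finally let the delay depend on both position and velocity. Making a nonlinearity depend on the energy alone is the textbook way to produce circular limit cycles in the plane, and the aim of imitating a quantum spectrum with limit cycles is that of Ref.~\cite{zar17}. With a delay, one must also prove that all these cycles are stable in the space of histories and that no other attracting motion appears. Theorem \ref{th:red} provides both facts.

\begin{theorem}[Inverse problem]\label{th:inv}
Let $k=1$ and $0<\mu<\alpha$, and suppose that $\alpha\tau_c^2<1/30$ and $\cos\omega\tau_c\ge1/5$. Let $0<E_0<E_1<\cdots$ tend to infinity. Then there is a smooth, positive, bounded delay, depending only on $\mathcal E=(\dot x^2+\omega^2x^2)/2$, for which the levels of Eq.~\eqref{eq:model} are exactly
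\begin{equation}
x_n(t)=\frac{\sqrt{2E_n}}{\omega}\cos\omega t,\qquad n=0,1,2,\ldots
\label{eq:xn}
\end{equation}
On the $n$th level $\mathcal E\equiv E_n$. The only other nonzero periodic orbits are unstable, one between each pair of consecutive levels. Every solution tends to rest or to one of these periodic orbits.
\end{theorem}

\emph{Proof.} In the time $\omega t$ we have $\mathcal E=\omega^2e^{2r}/2$. Let $r_n$ correspond to $E_n$. Choose a smooth function $g(r)$ that is a positive constant near $-\infty$, and whose zeros are simple and lie exactly at the points $r_n$ and $(r_n+r_{n+1})/2$. Then $g'(r_n)<0$. Multiplying $g$ by a positive combination of the functions of a locally finite partition of unity, with small enough coefficients, we may assume that $|g|,|g'|,|g''|\le1$.

Take the rescaled delay $\omega\tau_c+\eta g(r)$, with $\eta>0$ small. It is constant near the origin, and hence smooth. Equation \eqref{eq:fsigma} holds with $\sigma=\eta g$, so the hypotheses \eqref{eq:hyp} are met with $\epsilon=2\alpha'\eta$. Moreover $F\le\alpha'\eta|g|$, and by Eq.~\eqref{eq:M},
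\[
M=\frac\pi2\alpha'\eta g\,\big[\cos\omega\tau_c+O(\eta)\big].
\]
Since $\pi/10>0.21\ge\delta$, Theorem \ref{th:red}(a) shows that $d$ equals $g$ times a factor lying between two positive constants. The zeros of $d$ are therefore those of $g$, with the same crossing directions.

Along the function \eqref{eq:xn} the delay equals $\tau_c$, so this function solves Eq.~\eqref{eq:model} and is the orbit associated with $r_n$. Parts (b) and (c) of Theorem \ref{th:red} complete the proof. \hfill$\square$

\medskip
The hypotheses hold for $\mu=0.1$ with $\alpha=0.5$ or $\alpha=0.9$. The choice $E_n=\hbar\omega(n+1/2)$ gives the complete spectrum of the quantum oscillator. All levels have the common frequency $\omega$, and $\mathcal E$ does not fluctuate along any of them. The average of $(x^2+\dot x^2)/2$ on these orbits is a fixed multiple of $\mathcal E$, so it can be prescribed instead.

\section{Conclusions}

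The two-level system of Ref.~\cite{lop23} belongs to a family with an unbounded number of levels. The same Gaussian delay produces about $\tau_0/2\pi$ stable orbits or more at suitable values of $\tau_0$, with an explicit quantization rule and an equally spaced lower spectrum. A log-periodic delay produces infinitely many. Hence an equation of advanced type is not needed for an infinite spectrum, as the computations of Ref.~\cite{lv1} had indicated. We have also shown that no tuning of the damping is needed, and that a retarded oscillator can have any increasing unbounded spectrum.

These results have definite limits. Theorem \ref{th:gauss} concerns weak coupling, with a threshold $\alpha_0$ that depends on $\tau_0$ and that we have not made explicit. It does not cover the strongly coupled examples with large delay computed in Ref.~\cite{lop23}. Their chaotic attractors lie outside the hypotheses of Theorem \ref{th:red}, which excludes chaos. The delays of Theorems \ref{th:mega} and \ref{th:inv} do not decay at infinity, and the latter is designed for the given parameters and spectrum. The delay $\tau_0\cos^2(\lambda\dot x)$ of Ref.~\cite{lv1} has unbounded $\partial_r\tau$, so the existence of infinitely many levels in that particular equation is not settled here.

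Two questions follow naturally. One is whether a delay depending on position alone can realize the whole sequence $\hbar\omega(n+1/2)$ exactly. The other is how much of the Gaussian ladder survives as the coupling grows, a problem for which validated numerical methods \cite{ber26} may be suitable.

\end{document}
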